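\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\mathop{\textnormal{Re}}}
\def\C{\mathbb C}
\def\EE{\mathcal{E}}

\begin{document}

\title[Contact and Ray--Singer torsions]{Contact and Ray--Singer
  torsions via a small determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Rumin and Seshadri that the
  contact and de Rham complexes of a $3$-dimensional CR Seifert
  manifold, twisted by a unitary representation, have the same analytic
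  torsion and Ray--Singer metric. The two spectra are compared by
  expanding one determinant, of size at most three, in two ways. The
  difference of the torsion functions is then a sum of squares, which
  vanishes to second order at the origin. The circle action is not
  used, so the proof covers all compact Sasakian $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The analytic torsion $T_{RS}$ of Ray and Singer \cite{RS} is a weighted
product of regularised determinants of Hodge--de Rham Laplacians. On a
contact manifold, Rumin and Seshadri \cite{RSe} built a companion $T_C$
out of the contact complex of \cite{Rumin94}, whose Laplacians have
order four and are only hypoelliptic. Each torsion gives a metric on
the determinant of the cohomology. The main comparison result
\cite[Theorem 4.2]{RSe} is that
\begin{equation*}
  T_C(\rho) = T_{RS}(\rho)^{-1} \quad \text{and} \quad
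  \|\quad\|_C = \|\quad\|_{RS}
\end{equation*}
for every unitary representation $\rho$ of the fundamental group of a
CR Seifert $3$-manifold, the inverse being a matter of convention. Our
aim is to prove this in an elementary way; see Theorem~\ref{thm:main}.

\smallskip

The proof in \cite{RSe} has two steps. It first takes from Biquard,
Herzlich and Rumin \cite[\S\S7, 8]{BHR} a description of each of the
two spectra, obtained by Fourier analysis along the circle action, in
which CR functions and holomorphic forms give exceptional families of
eigenvalues. It then shows that a multiplicative anomaly vanishes, by
deforming square roots of the Laplacian and using the asymptotics of
their Poisson kernels.

Later work has gone towards greater generality. Albin and Quan
\cite{AQ} constructed the heat kernel uniformly in the sub-Riemannian
limit, and deduced that on any compact contact manifold the two
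torsions differ by a local term. Kitaoka \cite{KitaokaLens} compared
them on lens spaces using representation theory, and Rumin
\cite{Rumin24} computed the contact torsion of CR Seifert manifolds of
all dimensions using Kawasaki's index formula.

\smallskip

Here we do not determine either spectrum. The curl operator $*d$ on
$1$-forms is a $2\times2$ matrix of operators, and its contact
counterpart $*D$ is a Schur complement of that matrix. Consider a
joint eigenfunction of the sub-Laplacian and of the Laplacian, with
eigenvalues $\mu$ and $\nu$. It generates invariant spaces of dimension
at most three, on which we find
\begin{equation}
  \label{eq:intro-det}
  (\mu + z) \det({*d} - z) = (\nu + z - z^2) \det({*D} - z)\,.
\end{equation}
This holds whatever the dimensions of these spaces, so there are no
exceptional families. On the forms orthogonal to all of them, $*d$ and
$*D$ are equal.

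Let $q_+$ and $-q_-$ be the roots of $z^2 - z - \nu$. It follows from
\eqref{eq:intro-det} that the two torsion functions differ by
\begin{equation}
  \label{eq:intro-square}
  \kappa_C(s) - \kappa_{RS}(s) = \sum_{\nu > 0}
  \bigl( q_-^{-s} - q_+^{-s} \bigr)^2 \,.
\end{equation}
Each term is divisible by $s^2$. To pass to the sum one only needs to
know that the zeta function of the Laplacian has no pole at $s=1$.
Apart from this classical fact, the only results we quote are those
that make the torsions and metrics well defined. The explicit values
and trace formulae of \cite[\S5]{RSe} are not discussed.

\smallskip

Several ingredients have predecessors. On CR Seifert manifolds the
spectral relation of Proposition~\ref{prop:spectra} can be read from
\cite{BHR,RSe}, and \eqref{eq:intro-square} is a rewriting of
\cite[Proposition 4.5]{RSe}. What we contribute is their derivation
from \eqref{eq:intro-det}, and the use of the square. Producing curl
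eigenfields from scalar eigenfunctions goes back to Chandrasekhar and
Kendall \cite{CK}, and on Sasakian $3$-manifolds the equation
$z^2 - z = \nu$ also appears, in another normalisation, in
\cite[Proposition 1]{PS}. The equality of harmonic spaces is known,
see \cite[Proposition 12]{Rumin94} and \cite[Theorem
1.1]{KitaokaHarm}; we prove it again in a few lines. Finally, expanding
a shifted zeta function in terms of the unshifted one is a standard way
to compute multiplicative anomalies; see e.g.~\cite{CZ}.

\smallskip

Definitions are recalled in \S\ref{sec:definitions}. The theorem is
stated and proved in \S\ref{sec:comparison}.

\section{The two analytic torsions in dimension $3$}
\label{sec:definitions}

\subsection{The twisted contact complex}
\label{sec:complex}

Let $M$ be a closed connected $3$-manifold with contact form $\theta$
and Reeb field $T$. Let $J$ be a complex structure on $H = \ker\theta$
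such that $g = d\theta(\cdot, J\cdot) + \theta^2$ is a Riemannian
metric. We orient $M$ by $\theta \wedge d\theta$, so that
$*d\theta = \theta$.

Fix $\rho : \pi_1(M) \to U(N)$. All functions and forms take their
values in the associated flat Hermitian bundle, and $(\Omega^*, d)$ is
the twisted de Rham complex of smooth forms. We write $\delta = d^*$,
and $\Delta_k$ for the Hodge--de Rham Laplacian on $\Omega^k$. Adjoints
are formal $L^2$ adjoints. The letter $T$ also denotes the Lie
derivative $d\iota_T + \iota_T d$.

A form is \emph{horizontal} if $\iota_T$ kills it. The contact complex
is
\begin{equation*}
  \EE^0 \stackrel{d_H}{\longrightarrow} \EE^1
  \stackrel{D}{\longrightarrow} \EE^2
  \stackrel{d}{\longrightarrow} \EE^3 \,,
\end{equation*}
where $\EE^0 = \Omega^0$, $\EE^1$ is the space of horizontal $1$-forms,
and $\EE^{3-k} = *\EE^k$. Here $d_H f = df - (Tf)\theta$, while
$D\beta = d(\beta + f\theta)$ for the unique $f$ such that
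$\theta \wedge d(\beta + f\theta) = 0$. The projections
$\Omega^k \to \EE^k$ for $k \leq 1$ and the inclusions
$\EE^k \to \Omega^k$ for $k \geq 2$ identify its cohomology with the de
Rham cohomology $H^*(M,\rho)$; see \cite[p.~286]{Rumin94}.

Set $\delta_H = d_H^*$ and $\Delta_H = \delta_H d_H$ on functions. The
contact Laplacians are
\begin{equation*}
  \Delta^C_0 = \Delta_H^2\,, \qquad
  \Delta^C_1 = (d_H\delta_H)^2 + D^*D\,, \qquad
  \Delta^C_{3-k} = *\,\Delta^C_k\,{*}\,.
\end{equation*}

\subsection{Torsion functions and metrics}
\label{sec:torsions}

The definitions rest on the following facts; see \cite{Gilkey} for
$A = \Delta_k$ and \cite[\S3]{Rumin94}, \cite[\S4]{Ponge} for
$A = \Delta_k^C$. The operator $A$ has an orthonormal basis of smooth
eigenforms, with finite multiplicities, and its kernel represents
$H^k(M,\rho)$. The series $\zeta^*(A)(s) = \sum \lambda^{-s}$ over its
non-zero eigenvalues converges for large $\Re s$, and extends to a
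meromorphic function on $\C$ which is regular at $0$.

We need one more classical property, which comes from the expansion of
the heat trace of $\Delta_0$ in the powers $t^{k - 3/2}$; see
\cite[\S\S1.7, 1.10]{Gilkey}:
\begin{equation}
  \label{eq:poles}
  \zeta^*(\Delta_0)(s) \text{ converges for } \Re s > \tfrac32,
  \text{ and its poles lie in }
  \bigl\{\tfrac32, \tfrac12, -\tfrac12, \dots \bigr\}.
\end{equation}

Put $\zeta(A) = \dim\ker A + \zeta^*(A)$ and
$(w_0, w_1, w_2, w_3) = (0,1,3,4)$. By Hodge duality, the torsion
functions of \cite{RSe} are
\begin{equation}
  \label{eq:kappa}
  \begin{aligned}
    \kappa_C & = \frac12 \sum_{k=0}^3 (-1)^{k+1} w_k\,
    \zeta(\Delta^C_k) = 2\zeta(\Delta^C_0) - \zeta(\Delta^C_1)\,, \\
    \kappa_{RS} & = \sum_{k=0}^3 (-1)^{k+1} k\, \zeta(\Delta_k)
    = 3\zeta(\Delta_0) - \zeta(\Delta_1)\,.
  \end{aligned}
\end{equation}
The torsions are $T_C(\rho) = \exp(\kappa_C'(0)/2)$ and
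$T_{RS}(\rho) = \exp(-\kappa_{RS}'(0)/2)$. The Ray--Singer metrics on
$\det H^*(M,\rho)$ are
\begin{equation}
  \label{eq:metrics}
  \|\quad\|_C = T_C(\rho)\, |\quad|_{L^2(\EE)}\,, \qquad
  \|\quad\|_{RS} = T_{RS}(\rho)^{-1}\, |\quad|_{L^2(\Omega)}\,,
\end{equation}
where each $L^2$ metric comes from the harmonic forms of its complex.

\section{Equality of the torsions on Sasakian manifolds}
\label{sec:comparison}

\begin{defn}
  We call $(M,\theta,J)$ \emph{Sasakian} if the Reeb flow preserves
  $J$. It is \emph{CR Seifert} if, in addition, this flow is a circle
  action.
\end{defn}

\begin{thm}
  \label{thm:main}
  Let $M$ be a closed Sasakian $3$-manifold, for instance a CR Seifert
  manifold, and let $\rho : \pi_1(M) \to U(N)$ be any representation.
  Then
  \begin{equation*}
    T_C(\rho) = T_{RS}(\rho)^{-1} \quad \text{and} \quad
    \|\quad\|_C = \|\quad\|_{RS} \ \text{ on } \det H^*(M,\rho)\,.
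  \end{equation*}
\end{thm}

The hypothesis enters as follows. The Reeb flow preserves $\theta$ and
$g$, and lifts unitarily to the flat bundle by parallel transport.
Hence $T$ is skew-adjoint and commutes with $d$, $d_H$, $*$,
$\theta\wedge\cdot$ and their adjoints. In particular
$\Delta_0 = \Delta_H - T^2$.

\subsection{The curl operator as a matrix}
\label{sec:matrix}

On $\EE^1$ the map $j\beta = *(\theta\wedge\beta)$ is the rotation by a
right angle. It satisfies $j^* = -j = j^{-1}$ and commutes with $T$.
Define
\begin{equation*}
  S = jT : \EE^1 \to \EE^1\,, \qquad b = -j d_H : \EE^0 \to \EE^1\,.
\end{equation*}
Then $S$ is symmetric, $S^2 = -T^2$ and $Tb = bT$. We want to compare
$B = *d$ on $\Omega^1$ with $P = *D$ on $\EE^1$.

\begin{lemma}
  \label{lemma:matrix}
  In the splitting $\Omega^1 = \EE^1 \oplus \EE^0\theta$ one has
  \begin{equation}
    \label{eq:matrix}
    B = \begin{pmatrix} S & b \\ b^* & 1 \end{pmatrix}
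    \quad \text{and} \quad P = S - bb^* \,.
  \end{equation}
  Moreover
  \begin{equation}
    \label{eq:relations}
    b^*b = \Delta_H\,, \qquad b^* d_H = -T\,, \qquad b^*Sb = -T^2\,.
  \end{equation}
\end{lemma}

\begin{proof}
  For $\beta \in \EE^1$ we have $\iota_T d\beta = T\beta$. So
  $d\beta - \theta\wedge T\beta$ is horizontal, and we can write it as
  $(c\beta)\, d\theta$. Since
  $d(f\theta) = -\theta\wedge d_H f + f d\theta$, we get
  \begin{equation*}
    B(\beta + f\theta) = (S\beta + bf) + (c\beta + f)\,\theta\,.
  \end{equation*}
  In dimension $3$ the operator $B$ is symmetric, whence $c = b^*$. The
  condition $\theta\wedge d(\beta + f\theta) = 0$ now reads
  $f = -b^*\beta$, which gives $P$.

  The first relation in \eqref{eq:relations} holds because $j$ is
  unitary. The second is the $\theta$-component of
  $B(d_H f + (Tf)\theta) = B\,df = 0$. The third follows from it, as
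  $Sb = d_H T$.
\end{proof}

\subsection{Comparing the harmonic forms}
\label{sec:harmonic}

\begin{lemma}
  \label{lemma:harmonic}
  In each degree $\ker\Delta_k = \ker\Delta_k^C$. Consequently
  $|\quad|_{L^2(\EE)} = |\quad|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
  By Hodge duality we may take $k \leq 1$. On functions, $d_H f = 0$
  implies $Tf = 0$ by \eqref{eq:relations}, hence $df = 0$.

  In degree $1$, let $\alpha = \beta + f\theta$ be closed. Then
  $T\alpha = df$ and $T\beta = d_H f$, while $f = -b^*\beta$ by
  \eqref{eq:matrix}. If $\delta\alpha = 0$, then
  $\Delta_0 f = T\delta\alpha = 0$. If instead $\delta_H\beta = 0$,
  then $\Delta_H f = T\delta_H\beta = 0$. In both cases $bf = 0$, so
  $\|f\|^2 = -\langle\beta, bf\rangle = 0$ and $\alpha = \beta$. Now
  $D\beta = 0$ means that $\beta$ has a closed lift $\beta + f\theta$,
  and $\delta = \delta_H$ on $\EE^1$. The two kernels are therefore
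  equal.

  The projections and inclusions identifying the two cohomologies are
  the identity on these common harmonic spaces, so the $L^2$ metrics
  agree.
\end{proof}

\subsection{Comparing the non-zero spectra}
\label{sec:spectra}

We have $\Delta_1 = d\delta + B^2$ with $Bd = 0$, and
$\Delta_1^C = (d_H\delta_H)^2 + P^2$ with $Pd_H = 0$. Thus, for real
$z \neq 0$, the spaces $\ker(B - z)$ and $\ker(P - z)$ lie in the
$z^2$-eigenspaces of $\Delta_1$ and $\Delta_1^C$, and have finite
dimension. Diagonalising the commuting operators $d\delta$ and $B$ on
each eigenspace of $\Delta_1$, and likewise $d_H\delta_H$ and $P$ for
$\Delta_1^C$, we obtain
\begin{equation}
  \label{eq:hodge}
  \zeta^*(\Delta_1) = \zeta^*(\Delta_0) + \zeta^*(B^2)\,, \qquad
  \zeta^*(\Delta_1^C) = \zeta^*(\Delta_H^2) + \zeta^*(P^2)\,.
\end{equation}
Here $\zeta^*(B^2)(s) = \sum_{z \neq 0} \dim\ker(B - z)\,|z|^{-2s}$,
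and similarly for $P$.

\begin{prop}
  \label{prop:spectra}
  For every real $z \neq 0$,
  \begin{equation}
    \label{eq:mult}
    \dim\ker(B - z) + \dim\ker(\Delta_H + z)
    = \dim\ker(P - z) + \dim\ker(\Delta_0 + z - z^2)\,.
  \end{equation}
\end{prop}

\begin{proof}
  $\bullet$ We first reduce to finite dimension. As $T$ commutes with
  $\Delta_0$, there is an orthonormal basis $(f_i)$ of smooth functions
  with
  \begin{equation*}
    \Delta_0 f_i = \nu_i f_i\,, \qquad -T^2 f_i = \tau_i f_i\,, \qquad
    \Delta_H f_i = \mu_i f_i\,, \qquad \nu_i = \mu_i + \tau_i\,.
  \end{equation*}
  Set
  \begin{equation*}
    G_i = \spn(bf_i, Sbf_i) \subset \EE^1\,, \qquad
    W_i = G_i \oplus \C f_i\theta \subset \Omega^1\,.
  \end{equation*}
  Since $S^2 bf_i = \tau_i bf_i$, the space $G_i$ is stable under $S$,
  with $S^2 = \tau_i$ there. By \eqref{eq:relations},
  $b^*G_i \subset \C f_i$. Hence $B$ preserves $W_i$ and $P$ preserves
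  $G_i$. The $W_i$ are mutually orthogonal: for $\beta \in G_i$ and
  $k \neq i$, both $\langle\beta, bf_k\rangle = \langle b^*\beta,
  f_k\rangle$ and $\langle\beta, Sbf_k\rangle = \langle b^*S\beta,
  f_k\rangle$ vanish.

  Let $K$ be the space of smooth $1$-forms orthogonal to every $W_i$.
  Because $(f_i)$ is a basis, these forms are horizontal and killed by
  $b^*$. So $B = P = S$ on $K$.

  Being symmetric, $B$ and $P$ commute with the orthogonal projections
  on $W_i$ and $G_i$ respectively. The finite-dimensional space
  $\ker(B - z)$ is then the sum of its intersections with $K$ and with
  finitely many $W_i$. The same is true of $\ker(P - z)$, with $K$ and
  the $G_i$. The two contributions of $K$ are equal, so it is enough to
  prove \eqref{eq:mult} on $W_i$, $G_i$ and $\C f_i$ for each $i$.

  \smallskip

  $\bullet$ Fix $i$, drop it from the notation, and treat $z$ as a
  variable. Consider on $W = G \oplus \C f\theta$ the determinant
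  \begin{equation*}
    F(a) = \det \begin{pmatrix} S - z & b \\ b^* & a \end{pmatrix}.
  \end{equation*}
  By \eqref{eq:matrix}, $F(1 - z) = \det(B - z \mid W)$. Eliminating
  with the lower right entry gives $F(1) = \det(P - z \mid G)$.

  For $z^2 \neq \tau$ we can eliminate with the upper left block
  instead. Indeed $(S - z)^{-1} = (S + z)/(\tau - z^2)$ on $G$, and
  $b^*(S + z)bf = (\tau + z\mu) f$ by \eqref{eq:relations}. Therefore
  \begin{equation*}
    F(a) = \det(S - z \mid G)
    \Bigl( a + \frac{\tau + z\mu}{z^2 - \tau} \Bigr).
  \end{equation*}
  The last factor equals $z(\mu + z)/(z^2 - \tau)$ for $a = 1$, and
  $z(\nu + z - z^2)/(z^2 - \tau)$ for $a = 1 - z$. Hence
  \begin{equation}
    \label{eq:det}
    (\mu + z) \det(B - z \mid W) = (\nu + z - z^2) \det(P - z \mid G)\,.
  \end{equation}
  Both sides are polynomials, so this holds for all $z$. Now $B$ and
  $P$ are diagonalisable on $W$ and $G$, and the roots of
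  $\nu + z - z^2$ are simple since $\nu \geq 0$. Comparing orders of
  vanishing in \eqref{eq:det} gives \eqref{eq:mult} on this block.
\end{proof}

\begin{rem}
  The Gram determinant of $(bf, Sbf)$ is $\tau(\mu^2 - \tau)$, so $G$
  degenerates when $\tau = 0$ or $\mu^2 = \tau$. The second case is
  that of the pluri-CR functions, which are treated separately in
  \cite{BHR,RSe}. The computation above does not depend on $\dim G$.
  For $G = \{0\}$ one has $\mu = \nu = 0$, and \eqref{eq:det} reads
  $z(1 - z) = z - z^2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $h = \dim\ker\Delta_0$. For $\nu = 0$ the only non-zero root of
$z^2 - z - \nu$ is $1$. For $\nu > 0$ the roots are $q_+$ and $-q_-$,
where
\begin{equation*}
  q_\pm = \sqrt\nu\, e^{\pm t}\,, \qquad 2\sinh t = \nu^{-1/2}\,.
\end{equation*}
Take $\Re s$ large, multiply \eqref{eq:mult} by $|z|^{-2s}$ and sum over
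$z \neq 0$. This gives
\begin{equation*}
  \zeta^*(B^2)(s) + \zeta^*(\Delta_H^2)(s) - \zeta^*(P^2)(s)
  = h + \sum_{\nu > 0} \bigl( q_+^{-2s} + q_-^{-2s} \bigr),
\end{equation*}
where $\nu$ runs over the eigenvalues of $\Delta_0$ with multiplicity.
On the other hand \eqref{eq:kappa}, \eqref{eq:hodge} and
Lemma~\ref{lemma:harmonic} yield
\begin{equation*}
  \kappa_C - \kappa_{RS} = \zeta^*(B^2) + \zeta^*(\Delta_H^2)
  - \zeta^*(P^2) - h - 2\zeta^*(\Delta_0)\,.
\end{equation*}
Since $q_+q_- = \nu$, we arrive at
\begin{equation*}
  \kappa_C(s) - \kappa_{RS}(s)
  = \sum_{\nu > 0} \bigl( q_-^{-s} - q_+^{-s} \bigr)^2
  = \sum_{\nu > 0} 4\nu^{-s} \sinh^2(st)\,.
\end{equation*}

As $\nu \to +\infty$ we have $2t = \nu^{-1/2} + O(\nu^{-3/2})$. By
Taylor's formula,
\begin{equation*}
  4\sinh^2(st) = s^2 \bigl( \nu^{-1} + r_\nu(s) \bigr),
\end{equation*}
where $r_\nu$ is entire and $r_\nu(s) = O(\nu^{-2})$ uniformly for $s$
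in compact sets. Thus
\begin{equation}
  \label{eq:final}
  \kappa_C(s) - \kappa_{RS}(s) = s^2 \Bigl( \zeta^*(\Delta_0)(s + 1)
  + \sum_{\nu > 0} \nu^{-s} r_\nu(s) \Bigr).
\end{equation}
By \eqref{eq:poles} the last series converges normally on compact
subsets of $\Re s > -1/2$, so \eqref{eq:final} extends meromorphically
to that half-plane. By \eqref{eq:poles} again, $\zeta^*(\Delta_0)$ is
regular at $1$. Therefore $\kappa_C(s) - \kappa_{RS}(s) = O(s^2)$ near
$s = 0$.

In particular $\kappa_C'(0) = \kappa_{RS}'(0)$, that is
$T_C(\rho) = T_{RS}(\rho)^{-1}$. The equality of the metrics
\eqref{eq:metrics} then follows from Lemma~\ref{lemma:harmonic}. \qed

\end{document}
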